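# Lehmer's problem for finite cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda(n)$ be the least absolute value greater than $1$ of the determinant of an $n\times n$ integer circulant matrix. Assuming the generalized Riemann hypothesis, we prove that $\lambda(n)=\min_p p^{\,p^{v_p(n)}}$ for every $n$. Unconditionally, we prove this for all $n<10^{7{,}000{,}000}$; the first open case was $n=892{,}371{,}480$. The main tools are unconditional reciprocity laws for the cyclotomic factors of a circulant determinant.

## 1. Introduction

The integer circulant determinants of order $n$, that is, the integer group determinants of $C_n$, are the numbers
$$M_n(f)=\prod_{z^n=1}f(z),\qquad f\in\mathbb Z[x].$$
Let $\lambda(n)$ be the least value of $|M_n(f)|$ greater than $1$. Lind [Li] posed Lehmer's problem for compact abelian groups. For $C_n$ it asks for $\frac1n\log\lambda(n)$. Put
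$$\kappa(n)=\min_{p\text{ prime}}p^{\,p^{v_p(n)}}.$$

**Previous results.**

- Lind conjectured that $\lambda(n)$ is the least prime not dividing $n$, and proved this for odd $n$.
- Kaiblinger [Ka] disproved the conjecture by showing $\lambda(n)\le\kappa(n)$. Indeed, if $p^\alpha\,\|\,n$ then $M_n(\Phi_p(x^{p^\alpha}))=p^{p^\alpha}$. He determined $\lambda(n)$ when $420\nmid n$.
- Pigno and Pinner [PP] determined $\lambda(n)$ when $892{,}371{,}480\nmid n$. To my knowledge this is still the record.

The general lower bound comes from a result of Laquer and Newman (see [MP]): if $p^\alpha\,\|\,n$ and $p\mid M_n(f)$, then $p^{\alpha+1}\mid M_n(f)$. The difficulty is the gap between the exponents $\alpha+1$ and $p^\alpha$. It cannot be closed inside $C_{p^\alpha}$, where $p^{2\alpha}$ is a determinant.

**New results.** GRH denotes the Riemann hypothesis for Dedekind zeta functions.

**Theorem 1.**

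(a) *Unconditionally, $\lambda(n)\ge\min(\kappa(n),2^{24})$. Hence $\lambda(n)=\kappa(n)$ unless $n$ is a multiple of*
$$2^5\,3^3\,5^2\,7^2\prod_{11\le p<2^{24}}p\;>\;10^{7{,}000{,}000}.$$

(b) *Under GRH, $\lambda(n)=\kappa(n)$ for every $n\ge1$.*

**Theorem 2.** *Unconditionally, for every prime power $p^\alpha$ there is an $n$ with $p^\alpha\,\|\,n$ such that no $\pm p^j$ with $0<j<p^\alpha$ is a circulant determinant of order $n$.*

GRH is used only to find auxiliary primes below the determinant, and I have not removed it from Theorem 1(b). The next result shows that some input on primes is unavoidable.

**Theorem 3.** *If $\lambda(n)=\kappa(n)$ for all $n$, then whenever $q\ge5$ and $p=2q+1$ are prime, there is a prime $\ell\equiv1\pmod q$ with $p<\ell<p^3$.*

Determinants of the dihedral group $D_{2n}$ are circulant determinants of order $n$, and their absolute values include $p^{p^{v_p(n)}}$ for odd $p$ [BP]. So Theorem 1 also gives the least dihedral determinant whenever it applies and $\kappa(n)$ is odd.

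**Method.** Newman [Ne] and Panraksa [Pa] exclude small $p$-divisible determinants of $p$-groups using the residues of units of $\mathbb Q(\zeta_{p^a})$. We use units of auxiliary fields $\mathbb Q(\zeta_\ell)$ instead. Our descent by Hilbert 90 is modelled on the method of Thaine, Rubin and Kolyvagin [Wa, Ch. 15], although we have only congruences and no norm relations.

Throughout, $\zeta_d$ is a primitive $d$-th root of unity.

## 2. Four reciprocity laws

For $F\in\mathbb Z[x]$ define $F_t\in\mathbb Z[x]$ by $F_t(x^t)=\prod_{\omega^t=1}F(\omega x)$. Then
$$F_t(z)=\prod_{w^t=z}F(w),\qquad (F_s)_t=F_{st},\qquad M_{nt}(F)=M_n(F_t).$$
We need the standard congruence for Coleman's norm operator [Co]:
$$F_{p^a}\equiv F_{p^{a-1}}\pmod{p^a}.\tag{1}$$
For $a=1$ it follows from $F_p(x^p)\equiv F(x)^p\equiv F(x^p)$. For the induction step, let $G=H+p^aW$ and put $V=W\prod_{\omega^p=1,\,\omega\ne1}H(\omega x)\in\mathbb Z[x]$. Then
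$$G_p(x^p)-H_p(x^p)\equiv p^a\sum_{\omega^p=1} V(\omega x)\equiv0\pmod{p^{a+1}}.$$

In this section we fix a prime power $p^a$, a polynomial $F$, and a set of odd primes different from $p$, called *auxiliary*. We assume:

**(U)** $F(z)$ is a unit whenever $z$ has order $p^id$, where $0\le i\le a$ and $d>1$ is a product of distinct auxiliary primes.

Put
$$R=\mathrm N_{\mathbb Q(\zeta_{p^a})/\mathbb Q}F(\zeta_{p^a}),\qquad \varepsilon=F_{p^a}/F_{p^{a-1}}.$$
By (U) and (1), $\varepsilon(z)$ is a unit congruent to $1$ modulo $p^a$ whenever $z$ has order $d$ as in (U). For distinct auxiliary $\ell,\ell'$ we have
$$\varepsilon(\zeta_\ell)\equiv R,\qquad \varepsilon(\zeta_\ell\zeta_{\ell'})\equiv\varepsilon(\zeta_{\ell'})\pmod{1-\zeta_\ell}.\tag{2}$$

### 2.1. The basic law

**Proposition A.** *Let $\ell$ be auxiliary, let $g$ be a primitive root modulo $\ell$, and let $R\equiv g^j\pmod\ell$. Then $\ell^j$ is an $(\ell-1)$-th power modulo $p^a$.*

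*In particular, let $p$ be odd, and let $Q$ be a power of a prime $q$ with $Q\mid\gcd(\ell-1,\varphi(p^a))$. If $\ell$ is not a $q$-th power modulo $p^a$, then $R$ is a $Q$-th power modulo $\ell$.*

*Proof.* Let $\sigma:\zeta_\ell\mapsto\zeta_\ell^g$. The unit $\varepsilon(\zeta_\ell)$ has norm $1$, so it equals $B^{\sigma-1}$ by Hilbert 90. The ideal $(B)$ is Galois invariant. After rational scaling, $B$ is therefore $(1-\zeta_\ell)^i$ times a unit, with $i\ge0$. Reducing modulo $1-\zeta_\ell$ gives $R\equiv g^i$, so $i\equiv j\pmod{\ell-1}$.

Also $\sigma B\equiv B\pmod{p^a}$. Using the basis $\zeta_\ell,\dots,\zeta_\ell^{\ell-1}$, we get $B\equiv b\pmod{p^a}$ with $b\in\mathbb Z$. Taking norms gives $\ell^i\equiv b^{\ell-1}$.

In the special case, $\ell$ generates the cyclic group of order $Q$ formed by $(\mathbb Z/p^a)^\times$ modulo $Q$-th powers. So $Q\mid j$. ∎

For example, suppose $|M_{65}(F)|=125$. Since $5$ has order $4$ modulo $13$, (U) holds with $p^a=5$ and $\ell=13$. Also $R\in\{5,25\}$, and neither is a fourth power modulo $13$. So $\pm125$ is not a circulant determinant of any order divisible by $65$. This settles the first open dihedral case in [BP], where the minimum was known to be $125$ or $127$.

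### 2.2. Higher powers of an odd prime

When $q=p$, Proposition A only detects $p$-th powers. The next law detects $p^{a-1}$-th powers.

Let $p$ be odd, $a\ge3$, and let $\ell\equiv1\pmod{p^a}$ be auxiliary. Let $Q$ be the $p$-part of $\ell-1$, and let $E\subset\mathbb Q(\zeta_\ell)$ be the subfield of degree $Q$. Put
$$G=\operatorname{Gal}(E/\mathbb Q)=\langle\sigma\rangle,\qquad\Lambda=\mathbb Z_p[G],\qquad T=\sigma-1.$$
Write $\theta(0)$ for the augmentation of $\theta\in\Lambda$. Let $\pi$ be the norm of $1-\zeta_\ell$ to $E$, and let $\mathfrak l=(\pi)$. The class number $h$ of $E$ is prime to $p$ [Wa, Thm. 10.4].

Let $S$ be the group of $\ell$-units of $E$. Hilbert 90, used as above, gives $S=\pm\pi^{\mathbb Z}S^{T}$. By Nakayama's lemma and the unit theorem, $S\otimes\mathbb Z_p$ is free over $\Lambda$ on $\pi$. The units correspond to $\pi^{T\Lambda}$. As $G$ acts trivially modulo $\mathfrak l$,
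$$p^{a-1}\mid\theta(0)\ \Longrightarrow\ \pi^{T\theta}\text{ is a }p^{a-1}\text{-th power modulo }\mathfrak l.\tag{3}$$

The trace $\omega$ of $\zeta_\ell$ to $E$ generates a normal integral basis. Using the $p$-adic logarithm, define a surjective $G$-homomorphism
$$\mathcal L:(\mathcal O_E\otimes\mathbb Z_p)^\times\to\Lambda,\qquad \log z=p\,\mathcal L(z)\,\omega.$$
Then $\mathcal L(z)(0)=-p^{-1}\log \mathrm Nz$. We work in
$$\bar\Lambda=\Lambda/(p^{a-1},T^3)=(\mathbb Z/p^{a-1})[T]/(T^3).$$
There $\mathcal L(z)=0$ if $z\equiv1\pmod{p^a}$, and $\mathcal L(z)\in T\bar\Lambda$ if $\mathrm Nz\equiv\pm1\pmod{p^a}$. In particular $\mathcal L(\pi)\in T\bar\Lambda$, so units map into $T^2\bar\Lambda$.

Let $\rho_0(z),\rho(z)\in\mathbb F_p$ be the coefficients of $1$ and $T$ in $\mathcal L(z)$ modulo $p$. They vanish on units, and $p\nmid h$. So they extend uniquely to characters of the ray class group of $E$ modulo $p^2$.

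**Proposition B.** *$R$ is a $p^{a-1}$-th power modulo $\ell$ in each of the following cases.*

(i) *$\rho(\mathfrak l)\ne0$.*

(ii) *There is an auxiliary prime $\ell'$ such that the $p$-part of $\ell'-1$ is $Q$, $\ell$ is not a $p$-th power modulo $\ell'$, $\ell'$ splits completely in $E$, and $\rho(\mathfrak l')\neq0$ for a prime $\mathfrak l'\mid\ell'$.*

*Proof.* (i) Write the norm of $\varepsilon(\zeta_\ell)$ to $E$ as $\pi^{T\theta}$. It is $1$ modulo $p^a$, and $\mathcal L(\pi)$ is $T$ times a unit of $\bar\Lambda$. So $T^2\theta=0$ in $\bar\Lambda$, that is, $p^{a-1}\mid\theta(0)$. The residue of this norm is $R^{(\ell-1)/Q}$, and (3) applies.

(ii) Let $E'\subset\mathbb Q(\zeta_{\ell'})$ have degree $Q$. The prime $\mathfrak l$ is inert in $EE'$. Let $\tau$ be its Frobenius, and write $N$ for the norm from $EE'$ to $E$. Identify $G$ with $\operatorname{Gal}(EE'/E')$.

The degree $t=[\mathbb Q(\zeta_{\ell\ell'}):EE']$ is prime to $p$. Let $e\in E$ and $u\in EE'$ be the norms from $\mathbb Q(\zeta_{\ell\ell'})$ to $EE'$ of $\varepsilon(\zeta_\ell)$ and of $\varepsilon(\zeta_\ell\zeta_{\ell'})/\varepsilon(\zeta_{\ell'})$. By (2),
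$$e\equiv R^t\pmod{\mathfrak l},\qquad u\equiv1\pmod{p^a\mathfrak l},\qquad u\equiv e/R^t\ \text{ at all primes over }\ell'.$$

*Step 1: descent.* Let $V$ be $(\mathcal O_E/\ell')^\times$ modulo $Q$-th powers. It is free of rank one over $\Lambda/Q$. It is generated by $\pi$, because the norm $\ell$ of $\pi$ is not a $p$-th power modulo $\ell'$. Hence
$$S/S^Q\xrightarrow{\ \sim\ }V.\tag{4}$$
The primes over $\ell'$ are totally ramified in $EE'/E$, so $Nu$ is trivial in $V$. By (4), $Nu=\eta^Q$ for a unit $\eta$ of $E$. Thus $u/\eta=B^{\tau-1}$ for some $B\in EE'$.

The ideal $(B)$ is $\tau$-invariant. So $b=NB$ generates $\mathfrak a^Q\mathfrak l'^{\beta}$, where $\mathfrak a$ is an ideal of $E$ and $\beta\in\mathbb Z[G]$ records the valuations of $B$ over $\ell'$. Scaling $B$ by $E^\times$, we may assume that it is prime to $p\ell$.

Let $\pi'\in E'$ be the norm of $1-\zeta_{\ell'}$. The residue $g$ of $\pi'^{\,\tau-1}$ has order $Q$, so it generates $\mathbb F_{\ell'}^\times$ modulo $Q$-th powers. At each prime over $\ell'$ we have $B^{\tau-1}\equiv g^{\operatorname{ord}B}$. So the class of $e/(\eta R^t)$ in $V$ is $\beta$ times a generator.

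Write $e/\eta=\pi^{T\theta}$. The class of $R^t$ is $G$-invariant, hence a multiple of $\nu=((1+T)^Q-1)/T$. Therefore
$$\beta\equiv c\,(T\theta+j\nu)\pmod Q,\qquad c\in\Lambda^\times,\ j\in\mathbb Z.$$
In particular $Q\mid\beta(0)$. Since $\nu=0$ in $\bar\Lambda$, we also have $\beta=cT\theta$ in $\bar\Lambda$.

*Step 2: the element $b$.* Define $s:E^\times\to V$ by removing the power of $\ell'$ in each completion over $\ell'$ and then reducing. This map is $G$-equivariant. It kills norms from $EE'$, because $\pi'$ has norm $\ell'$ and norms of local units are $Q$-th powers modulo $\ell'$.

By (4), we can multiply a generator of $\mathfrak l'^h$ by an $\ell$-unit to get $\mu$ with $s(\mu)=1$. Its norm $\pm\ell'^h\ell^i$ is also killed by $s$, so $Q\mid i$. Dividing by $\pi^i$, we may assume $(\mu)=\mathfrak l'^h$. Since $s(b)=1$, (4) now gives
$$b^h=\mu^\beta w^Q,\qquad w\in E^\times\text{ prime to }p\ell.\tag{5}$$

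*Step 3: reduction at $\mathfrak l$.* By (5) and $Q\mid\beta(0)$, the residue of $b$ is a $Q$-th power in $\mathbb F_\ell^\times$. So its order is prime to $p$. Modulo $\mathfrak l$ we have
$$b\equiv B^{(\ell^Q-1)/(\ell-1)},\qquad \eta^{-1}\equiv B^{\tau-1}\equiv B^{\ell-1}.$$
Both exponents have $p$-part exactly $Q$. Hence the residue of $\eta$ also has order prime to $p$.

*Step 4: reduction at $p$.* From $\tau B\equiv\eta^{-1}B\pmod{p^a}$ we get $b\equiv B^Q\eta^{-Q(Q-1)/2}\pmod{p^a}$. Since $p$ is unramified in $EE'$, this gives $\mathcal L(b)=0$ in $\bar\Lambda$. By (5), $\beta\mathcal L(\mu)=0$.

Now $\mu$ has norm $\pm\ell'^h\equiv\pm1\pmod{p^a}$, and $\rho(\mu)\ne0$. So $\mathcal L(\mu)$ is $T$ times a unit, and $T^2\theta=0$ in $\bar\Lambda$. By (3), $e/\eta$ is a $p^{a-1}$-th power modulo $\mathfrak l$. By Step 3 so is $e\equiv R^t$, and hence so is $R$. ∎

### 2.3. The prime 2

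**Proposition C.** *Let $p=2$ and $a\ge3$. Let $\ell\equiv1\pmod{2^a}$ be auxiliary, with $2$ not a fourth power modulo $\ell$. Then $R$ is a $2^{a-1}$-th power modulo $\ell$. In particular, if $R=2^k$ then $2^{a-2}\mid k$.*

*Proof.* We iterate the argument of Kummer's lemma. Let $E\subset\mathbb Q(\zeta_\ell)$ be the maximal subfield of $2$-power degree. It is totally imaginary and has odd class number [Wa, Thm. 10.4]. It has exactly two primes over $2$. Modulo $2^{a-1}$, the element $\sqrt\ell\in E$ is $1$ at one of them and $-1$ at the other.

Let $e$ be the norm of $\varepsilon(\zeta_\ell)$ to $E$. We claim that for $0\le i\le a-1$,
$$e=\ell^{c_i}e_i^{2^i},\qquad e_i\text{ an $\ell$-unit},\quad e_i\equiv1\pmod{2^{a-i}}.$$
This is clear for $i=0$. Suppose it holds for some $i\le a-2$. Then $e_i\equiv1\pmod4$, and $e_i$ has even valuation over $\ell$ because $2^a\mid[E:\mathbb Q]$. So $E(\sqrt{e_i})/E$ is unramified, and $e_i=w^2$ with $w\in E$. At each prime over $2$ we have $w\equiv\pm1\pmod{2^{a-i-1}}$. One of $\pm w,\pm w\sqrt\ell$ therefore serves as $e_{i+1}$.

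In $\mathbb Q_\ell(\zeta_\ell)$ both $-\ell$ and $-1$ are $2^{a-1}$-th powers. Hence so is $e$, whose residue is an odd power of $R$. ∎

Here a factor $2$ is lost, as in Wang's example that $16$ is an eighth power modulo every odd prime. The next law compensates for the loss, using primes $\ell\equiv3\pmod4$.

**Proposition D.** *Let $p=2$. Suppose that $|M_{2^a}(F)|$ is a power of $2$, and that $F(z)$ is real whenever $z^{2^a\ell}=1$ with $\ell$ auxiliary. Put $k_b=v_2(\mathrm NF(\zeta_{2^b}))$, and let $3\le b<a$. Suppose that the auxiliary primes include one $\equiv5\pmod8$ and, for each $0\le j\le b-4$, one with $v_2(\ell+1)=j+2$. Then*
$$k_{b+1}\equiv k_b\pmod{2^{b-1}}.$$

*Proof.* Put $\zeta=\zeta_{2^b}$, $t=\zeta+\zeta^{-1}$, $\mathcal O=\mathbb Z[t]$ and $N=2^{b-2}$. The group $\operatorname{Gal}(\mathbb Q(t)/\mathbb Q)$ has order $N$ and is generated by $\gamma:\zeta\mapsto\zeta^5$. Let $\Lambda$ now denote its group ring over $\mathbb Z_2$.

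The unit
$$\xi=\zeta^{-2}\frac{1-\zeta^5}{1-\zeta}=t^2+t-1$$
has norm $-1$. Its conjugates generate the real cyclotomic units, which have odd index [Wa, Thms. 8.2 and 10.4]. So $\mathcal O^\times\otimes\mathbb Z_2=\xi^\Lambda$.

The real number $A=F_2(\zeta)/F(\zeta)$ is a unit times $(2-t)^{k/2}$, where $k=k_{b+1}-k_b$. As $(2-t)^{\gamma-1}=\xi^2$, we can write $A^{\gamma-1}=\xi^\theta$ with $\theta\in\Lambda$ of augmentation $k$.

*Step 1: the annihilator of $\xi$ in $M=(\mathcal O/2t)^\times$ is*
$$J=\big(2^{b-1},\ \ 2^{b-3-i}(\gamma^{2^i}-1)\ \text{ for }0\le i\le b-3\big).$$
Call $v_t(z-1)$ the level of $z$. The group $M$ has order $2^N$ and is filtered by the levels $1,\dots,N$. In $M$, squaring doubles the level. The identity
$$\zeta^c+\zeta^{-c}-t=(\zeta^{(c+1)/2}-\zeta^{-(c+1)/2})(\zeta^{(c-1)/2}-\zeta^{-(c-1)/2})$$
gives $v_t(\gamma^{2^i}t-t)=1+2^{i+1}$ for $i\le b-3$. It follows that $J$ kills $M$.

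It also follows that $\gamma-1$ raises each odd level by exactly $2$. As $\xi$ has level $1$, the elements $\xi^{2^r(\gamma-1)^i}$ realize every level, and $\xi$ generates $M$.

Finally, $\Lambda$ is spanned by $1$ and the elements $\gamma^r(\gamma^{2^i}-1)$ with $0\le r<2^i$ and $0\le i\le b-3$. So
$$\log_2|\Lambda/J|\le b-1+\sum_{i=0}^{b-3}2^i(b-3-i)=N.$$
This proves the claim.

*Step 2: the condition imposed by one prime.* Let $\ell$ be auxiliary. Then $u=F_2(\zeta\zeta_\ell)/F(\zeta\zeta_\ell)$ is a real unit congruent to $1$ modulo $2$. Write
$$u=1+2\sum_{r=1}^{\ell-1}z_r\zeta_\ell^r,\qquad z_r\in\mathbb Z[\zeta],\quad z_{\ell-r}=\bar z_r.$$
Let $u'\in\mathcal O^\times$ be the norm of $u$ to $\mathbb Q(\zeta)$. Then $u'\equiv1-2\sum z_r\pmod 4$. Since $t\mid z_r+\bar z_r$, we get $u'\equiv1\pmod{2t}$. So $u'\in\xi^J$.

On the other hand $u\equiv A\pmod{1-\zeta_\ell}$. If $\gamma^s$ is the Frobenius of $\ell$, this gives
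$$u'\equiv A^{\ell-1}\equiv A^{\gamma^s-1}=\xi^{(1+\gamma+\dots+\gamma^{s-1})\theta}\pmod\ell.$$
The $2$-part of $(\mathcal O/\ell)^\times$ is isomorphic to $\Lambda/(\ell-\gamma^s)$. The norm identifies its coinvariants with the $2$-part of $\mathbb F_\ell^\times$.

If $\ell\equiv5\pmod8$, then $\ell\equiv 5^s\pmod{2^b}$ with $s$ odd. The module is then a cyclic group of order $2^b$, in which $\xi$ has order $2^{b-1}$ because its norm is $-1$. Hence
$$\theta\in J+(\gamma-5).\tag{6}$$

If $v_2(\ell+1)=j+2$ with $0\le j\le b-4$, then $\xi$ generates the module, again because its norm is $-1$. Also $\ell\equiv-5^s\pmod{2^b}$ with $v_2(s)=j$. Hence
$$(1+\gamma+\dots+\gamma^{2^j-1})\,\theta\in J+(\gamma^{2^j}+5^{2^j}).\tag{7}$$

*Step 3: combining the conditions.* A function $\phi:\mathbb Z/N\to\mathbb Z/2^{b-1}$ defines a linear functional on $\Lambda$ by $\gamma^z\mapsto\phi(z)$. It kills $J$ provided that
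$$\phi(z+2^i)\equiv\phi(z)\pmod{2^{i+2}}\qquad(0\le i\le b-3).\tag{8}$$
With $g=5^{2^j}$, put
$$X_j(z)=g^{\lfloor z/2^j\rfloor},\qquad Y_j(z)=(-g)^{\lfloor z/2^j\rfloor}.$$
The function $X_0(z)=5^z$ satisfies (8), so $X_0(\theta)=0$ by (6).

For $0\le j\le b-4$, let $\phi_j(z)=2^{j+1}Y_j(z)$ if $z\equiv-1\pmod{2^j}$, and $\phi_j(z)=0$ otherwise. Then $\phi_j$ satisfies (8), and
$$\phi_j(z+2^j)=-g\,\phi_j(z),\qquad \sum_{0\le r<2^j}\phi_j(z+r)=2^{j+1}Y_j(z).$$
Applying $\phi_j$ to (7) gives $2^{j+1}Y_j(\theta)=0$. Now
$$X_{j+1}=\frac{g+1}{2g}X_j+\frac{g-1}{2g}Y_j,\qquad 2^{j+1}\ \Big|\ \frac{g-1}2.$$
By induction $X_{b-3}(\theta)=0$. But $X_{b-3}$ is the constant $1$ modulo $2^{b-1}$, so $2^{b-1}\mid k$. ∎

## 3. The shape of a counterexample

Suppose that $1<m=|M_n(f)|<\kappa(n)$. For each prime $r\le m$, define $\alpha_r\ge1$ by
$$r^{r^{\alpha_r-1}}\le m<r^{r^{\alpha_r}}.\tag{9}$$
Then $r^{\alpha_r}\mid n$. Replacing $f$ by a suitable $f_t$, we may assume $n=\prod_{r\le m}r^{\alpha_r}$.

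Put $N_d=|\mathrm Nf(\zeta_d)|$, so that $m=\prod_{d\mid n}N_d$. Call a prime $\ell\mid n$ *good* if $N_d=1$ whenever $\ell\mid d\mid n$, and *bad* otherwise.

Call $(r,d)$ a *block* if $r$ is prime, $d\mid n$, $r\nmid d$, and $f$ and $\Phi_d$ have a common factor modulo $r$. Since $\Phi_{dr^i}$ is a power of $\Phi_d$ modulo $r$, we have $r\mid N_{dr^i}$ exactly when $(r,d)$ is a block. In that case $r^o\mid N_{dr^i}$ for all $0\le i\le\alpha_r$, where $o$ is the order of $r$ modulo $d$.

The bad primes are the prime factors of the numbers $rd$, as $(r,d)$ runs over the blocks. As $r,d\le r^o$, we obtain:
$$\text{each bad prime is at most }\sqrt m,\text{ and their product is at most }m.\tag{10}$$
Also $r^{1+\alpha_r}\mid m$ whenever $r\mid m$. This forces $m\ge4$, hence $\alpha_2\ge2$, hence $m\ge8$.

**Lemma 4.** *After multiplying $f$ by a power of $x$, the value $f(z)$ is real whenever $z^n=1$.*

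*Proof.* We use Higman's argument on trivial units. Choose a prime $\ell$ with $2\sqrt m<\ell\le m$; this is possible by Bertrand's postulate for $m\ge16$ and by inspection for $8\le m<16$. It is good, and $n=\ell n_1$ with $n_1$ even and prime to $\ell$.

Thus $f(x\zeta_\ell)$ is a unit of $\mathbb Z[\zeta_\ell][x]/(x^{n_1}-1)$. Write
$$f(x\zeta_\ell)/f(x^{-1}\zeta_\ell^{-1})=\sum w_ix^i.$$
Then $\sum w_i\bar w_i=1$, so by Kronecker's theorem the quotient is $\pm(x\zeta_\ell)^c$. Setting $x=\pm1$ and reducing modulo $1-\zeta_\ell$ shows that the sign is $+$ and that $c$ is even. Multiplying $f$ by $x^{-c/2}$ modulo $x^n-1$, we may assume $c=0$.

Now $f$ is real at the $n$-th roots of unity of order divisible by $\ell$. If $z$ has order $d\ge3$ dividing $n_1$, then $\ell$ divides $f(z)-\overline{f(z)}$. The norm of this difference has absolute value at most $2^{\varphi(d)}m<\ell^{\varphi(d)}$, so the difference is zero. ∎

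From now on $f$ is normalized in this way. For $d\ge3$, the number $N_d$ is then the square of a norm from the real subfield. This has two consequences.

**(R1)** If $r\mid m$ then $r^3\mid m$.

**(R2)** If $(r,d)$ is a block with $d\ge3$, and $o'$ is the order of $r$ in $(\mathbb Z/d)^\times/\{\pm1\}$, then $r^{2o'(1+\alpha_r)}\mid m$.

Let $p$ be the **largest** prime factor of $m$, and put $\alpha=\alpha_p$. Write $n=t\,p^\alpha n'$, where $n'$ is the part of $n$ composed of good primes, and put $F=f_t$. Then $|M_{p^\alpha}(F)|=m$, and $F$ is real on the $p^\alpha n'$-th roots of unity. Condition (U) holds with $a=\alpha$ and with the odd good primes as auxiliary primes.

Let $R$ be as in Section 2, and put $k=v_p(R)$. We claim that
$$0<k<\varphi(p^\alpha),\qquad k\text{ is even},\qquad p^{k+1}\mid m.\tag{11}$$
All values of $F$ at $p^\alpha$-th roots of unity are congruent modulo $1-\zeta_{p^\alpha}$, so all are divisible by it. This gives $k>0$ and $p^{k+1}\mid m$.

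If $k\ge\varphi(p^\alpha)$, then $F\in(p,\Phi_{p^\alpha})$. All these values are then divisible by $p$, so $p^{p^\alpha}\mid m$, contrary to (9). Hence $k<\varphi(p^\alpha)$. In particular $p^\alpha\ge3$, so $R$ is a square. This proves (11).

For odd $p$ we shall contradict (11) using Propositions A and B. For $p=2$ we have $\alpha\ge3$, and we use the following lemma.

**Lemma 5.** *If $p=2$, the good primes cannot include all of the following:*

- *a prime $\equiv5\pmod8$;*
- *for each $0\le j\le\alpha-5$, a prime with $v_2(\ell+1)=j+2$;*
- *if $\alpha\ge4$, a prime $\equiv1\pmod{2^\alpha}$ modulo which $2$ is not a fourth power.*

*Proof.* Suppose they do. By (11) and Proposition C, $k=2^{\alpha-2}$. Proposition D and downward induction give $2^{b-1}\mid k_b$ for $3\le b<\alpha$. This also holds for $b=2$, since $F(\zeta_4)$ is real.

So for $0\le b<\alpha$, the number $F(\zeta_{2^b})$ is a unit times $2^{\nu_b}$, with an integer $\nu_b\ge1$. By (9),
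$$4k>v_2(m)=k+k\,\nu_{\alpha-1}+\sum_{b\le\alpha-2}\varphi(2^b)\nu_b,\qquad\text{where}\quad\sum_{b\le\alpha-2}\varphi(2^b)=k.$$
Hence $\nu_{\alpha-1}=1$.

Modulo $2$, the polynomial $F$ vanishes to order exactly $k$ at $1$. So $F=(1+x^k)U+2W$ with $U(1)$ odd. Evaluating at $\zeta_{2^{\alpha-1}}$ shows that $W(1)$ is odd. For $b\le\alpha-2$ we then have $F(\zeta_{2^b})=2(U+W)(\zeta_{2^b})$ with $(U+W)(1)$ even, so $\nu_b\ge2$. This gives $v_2(m)\ge4k$, a contradiction. ∎

## 4. Proof of Theorem 1(a)

The first two cases below do not assume $m<2^{24}$.

### 4.1. The case $p=2$, $\alpha\le5$

By (R2) and (9), every block with $d\ge3$ has $o'\le2$. So all primes $7\le\ell\le m$ are good. We have $m\ge16$, and $m\ge256$ if $\alpha\ge4$. The primes $13$, $11$ and $97$ now contradict Lemma 5, since $2^{24}\equiv-1\pmod{97}$.

### 4.2. The case $p=3$, $\alpha\in\{3,4\}$

Take $\ell=163$. We have $2^{54}\equiv104$ and $3^{54}\equiv58\pmod{163}$, so the orders of $2$ and $3$ are multiples of $81$. As $3^9\le m<3^{81}$, the prime $163$ is good.

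We check that $\rho(\mathfrak l)\ne0$ in the notation of Section 2.2. Otherwise $\mathcal L(\pi)\in(3,T^2)$. The units of the cubic subfield $E_1$ lie in $(\mathrm N_{E/E_1}\pi)^{T\Lambda}$, and the norm operator is congruent to $T^{78}$ modulo $3$. So every unit $\xi$ of $E_1$ would have $\mathcal L(\xi)\in(3,T^{81})=3\Lambda$. It would then be congruent modulo $9$ to a Teichmüller representative, giving $\operatorname{Tr}\xi^3\equiv\operatorname{Tr}\xi\pmod9$.

But Shanks's cubic $x^3-11x^2-14x-1$ has discriminant $163^2$, so its root $\xi$ is a unit of $E_1$. It has $\operatorname{Tr}\xi=11$ and $\operatorname{Tr}\xi^3=1796\not\equiv11\pmod 9$.

By Proposition B(i), $R$ is a $3^{\alpha-1}$-th power modulo $163$. Since $2$ is inert in $\mathbb Q(\zeta_{3^\alpha})$, we have $R=3^k2^{i\varphi(3^\alpha)}$ for some $i$. So $3^{\alpha-1}\mid k$, contradicting (11).

### 4.3. The remaining cases with $m<2^{24}$

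Now $p$ is odd, and $p^\alpha>3$ by (11).

Every block with $d\ge3$ has $r\equiv\pm1\pmod d$. Otherwise (R2) and (9) give $r^{4(1+\alpha_r)}\le m<r^{r^{\alpha_r}}$. For $r=2$, $r=3$, $r\in\{5,7\}$ and $r\ge11$, this forces $m\ge2^{24}$, $3^{16}$, $r^{12}$ and $r^8$ respectively.

Since $r\le p$, it follows that all primes $p<\ell\le m$ are good. It also follows that $R=p^k$, because $R$ is a product of numbers $N_d$ with $p^\alpha\mid d$.

By (11), $p<256$. Moreover:

- if $p\ge29$, then $k=2$;
- if $7\le p\le23$, then $k\in\{2,4\}$ (for $p=7$, a larger $k$ would need $\alpha=2$ and hence $7^9\mid m$);
- if $p\le5$, then $p^\alpha\in\{9,5,25\}$.

The table lists triples $(p,Q,\ell)$, where $Q$ is a power of a prime $q$ and $\ell$ is prime. They satisfy
$$p<\ell<p^3,\qquad Q\mid\gcd(\ell-1,\,p(p-1)),$$
$$p^{(\ell-1)/q}\not\equiv1\pmod\ell,\qquad \ell^{\,p(p-1)/q}\not\equiv1\pmod{p^2}.$$

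| | | | | |
|---|---|---|---|---|
| 3, 3, 7 | 5, 4, 13 | 5, 5, 11 | 7, 3, 31 | 11, 5, 31 |
| 13, 3, 19 | 17, 8, 41 | 19, 3, 43 | 23, 11, 67 | 29, 4, 37 |
| 31, 5, 41 | 37, 4, 61 | 41, 4, 53 | 43, 3, 61 | 47, 23, 139 |
| 53, 4, 61 | 59, 29, 233 | 61, 4, 89 | 67, 11, 89 | 71, 7, 127 |
| 73, 4, 101 | 79, 13, 131 | 83, 41, 739 | 89, 4, 101 | 97, 4, 137 |
| 101, 4, 109 | 103, 17, 137 | 107, 53, 743 | 109, 4, 149 | 113, 4, 137 |
| 127, 3, 139 | 131, 13, 157 | 137, 4, 149 | 139, 3, 151 | 149, 4, 157 |
| 151, 3, 163 | 157, 4, 181 | 163, 3, 181 | 167, 83, 499 | 173, 4, 181 |
| 179, 89, 1069 | 181, 4, 257 | 191, 19, 229 | 193, 4, 233 | 197, 4, 229 |
| 199, 3, 223 | 211, 7, 281 | 223, 3, 229 | 227, 113, 1583 | 229, 4, 257 |
| 233, 4, 257 | 239, 17, 307 | 241, 4, 269 | 251, 5, 281 | |

Proposition A gives $Q\mid k$ for each entry, those with $Q=p$ being used only when $\alpha=2$. For $p\ge7$ this contradicts the listed values of $k$. For $p\le5$ it gives $\varphi(p^\alpha)\mid k$, contradicting (11).

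So no counterexample has $m<2^{24}$. The numerical bound in Theorem 1(a) follows from $\vartheta(x)>x(1-1/(2\log x))$ for $x\ge563$ [RS, Thm. 4]. ∎

## 5. Proof of Theorem 1(b)

Assume GRH, and let $m\ge2^{24}$.

### 5.1. Finding good primes

Let $L\ne\mathbb Q$ be a Galois number field of degree $n_L$ and absolute discriminant $\Delta_L$. Put $d_L=n_L^{-1}\log\Delta_L$. In terms of the ramification indices $e_r$, Hensel's bound on the different gives
$$d_L\le\sum_{r\text{ ramified}}(1+v_r(e_r))\log r.\tag{12}$$

Let $\psi^{(1)}_L(x)=\sum_{\mathrm N\mathfrak p^i\le x}(x-\mathrm N\mathfrak p^i)\log \mathrm N\mathfrak p$. Grenié and Molteni [GM, Thm. 1.1] prove under GRH that for $x\ge3$,
$$\begin{aligned}\Big|\psi_L^{(1)}(x)-\frac{x^2}2\Big|\le{}&x^{3/2}(0.5375\log\Delta_L-1.0355n_L+5.3879)+(n_L-1)x\log x\\&+x(1.0155\log\Delta_L-2.1041n_L+8.3419)+\log\Delta_L-1.415n_L+4.\end{aligned}$$
Put $W_L=2\psi^{(1)}_L(m)/(n_Lm^{3/2})$. As $m\ge2^{24}$, this yields
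$$|W_L-\sqrt m/n_L|\le1.08\,d_L-2+11/n_L.\tag{13}$$

Let $K\neq\mathbb Q$ and $L_1,\dots,L_s\supset K$ be Galois over $\mathbb Q$. Suppose that every prime ramified in them is bad, apart from at most one prime $\le m$. For $I\subseteq\{1,\dots,s\}$, let $L_I$ be the compositum of $K$ and the $L_i$ with $i\in I$.

Call a prime *suitable* if it is unramified in these fields and splits completely in $K$ but in no $L_i$. The suitable primes have density $\delta=\sum_I(-1)^{|I|}/n_{L_I}$.

**Lemma 6.** *If no good prime is suitable, then $\sum_I(-1)^{|I|}W_{L_I}<3$. Consequently, if all $d_{L_I}\le D$, a suitable good prime exists as soon as*
$$\delta\sqrt m\ge3+2^s(1.08D+3.5).\tag{14}$$

*Proof.* By inclusion–exclusion, the alternating sum equals
$$2m^{-3/2}\sum_{\ell^i\le m}c(\ell^i)(m-\ell^i)\log\ell.$$
Here $c(\ell^i)\in[0,1]$ is the proportion of elements in the coset of $\mathrm{Frob}_\ell^i$ modulo inertia that act trivially on $K$ and on no $L_i$.

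By (10) and the hypothesis, the primes with $c(\ell)\ne0$ have product at most $m^2$. Also $\psi(m)-\vartheta(m)<1.4262\sqrt m$ [RS, Thm. 13]. So the sum is less than $2.86+4m^{-1/2}\log m<3$. Now apply (13). ∎

### 5.2. The case $p=2$

By Section 4.1 we have $\alpha\ge6$, so $m\ge2^{32}$. Each condition in Lemma 5 is a suitability condition with $s=1$.

The first two kinds of condition are residue classes of order $2$ modulo some $2^i$ with $3\le i\le\alpha$. For these, take $L_1=\mathbb Q(\zeta_{2^i})$ and let $K$ be the fixed field of the class. For the third, take $K=\mathbb Q(\zeta_{2^\alpha})$ and $L_1=K(2^{1/4})$.

In each case $\delta\ge2^{-\alpha}\ge1/(3\log m)$, and we may take $D=\log m$. So (14) holds, contradicting Lemma 5.

### 5.3. Odd $p$: the factors $p-1$ and $p$

We show that $p-1\mid k$, and that $p\mid k$ if $\alpha\ge2$.

Otherwise there is a power $Q$ of a prime $q$ with $Q\nmid k$ and $(Q/q)\mid k$, where either $Q\mid p-1$, or $Q=p$ and $\alpha\ge2$. As $k$ is even, $Q\ge3$.

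Put $K=\mathbb Q(\zeta_Q)$. The valuation of $R$ at a prime of $K$ over $p$ is not divisible by $Q$. So the cyclic extension $K(R^{1/Q})/K$ has a subextension $L_1$ of degree $q$. Let $L_2$ be the compositum of $K$ with the subfield of degree $q$ of $\mathbb Q(\zeta_{p^2})$. A suitable good prime would contradict Proposition A, so it suffices to find one.

Put $y=m^{1/3}\ge256$. By (R1), the product of the primes dividing $m$ is at most $y$.

*Suppose $q=2$.* Then $p\ge5$ and $\varphi(Q)\le k\le\log m/\log5$. So $\delta\ge1/(4\varphi(Q))\ge0.4/\log m$. By (12), every $d_{L_I}\le\log(4Qy)\le\frac23\log m$. Thus (14) follows from
$$0.4\sqrt m/\log m\ge17+2.9\log m,$$
which holds for $m\ge2^{24}$.

*Suppose $q$ is odd.* Then
$$Q\le y/2,\qquad \frac{(q-1)Q}{q-2}\le \frac y2+3.$$
Indeed, if $Q=q$ the second bound follows from the first, and the first follows from $2q<p\le y$, or from $p^p\le m$ when $q=p$. If $Q>q$, then $k\ge6$, so $2Q<p\le y^{3/7}$.

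By (12) and the inclusion $L_2\subseteq\mathbb Q(\zeta_{pQ})$,
$$d_K\le\log Q,\qquad d_{L_1}\le\log(Q^2y),\qquad d_{L_2}\le\log(Qy).$$
If no good prime is suitable, Lemma 6 and $W_{L_1L_2}\ge0$ give $W_K-W_{L_1}-W_{L_2}<3$. By (13) and $3\le Q\le y/2$,
$$\frac{y^{3/2}}{y/2+3}<-3+2.16\log y+4.32\log Q+\frac{27.5}Q\le6.5\log y-5.7.$$
At $y=256$ the left side exceeds $31.2$ and the right side is below $30.4$. After division by $\sqrt y$, the left side increases and the right side decreases for $y\ge256$. This is a contradiction.

### 5.4. Odd $p$: the factor $p^{\alpha-1}$

By (11) and Section 5.3, we have $\alpha\ge3$ and $p^{\alpha-1}\nmid k$. By Section 4.2, either $p\ge5$ or $\alpha\ge5$. So $m\ge5^{25}$.

Put $Q=p^\alpha$. Write $R=R_0^{p^j}$, where $R_0$ is not a $p$-th power; then $j<\alpha-1$. We apply Lemma 6 twice.

First take
$$K=\mathbb Q(\zeta_Q),\qquad L_1=K(\zeta_{pQ}),\qquad L_2=K(R_0^{1/p}).$$
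For a suitable good prime $\ell$, the $p$-part of $\ell-1$ is $Q$, and $R$ is not a $p^{\alpha-1}$-th power modulo $\ell$.

Define $E,\rho_0,\rho$ for this $\ell$ as in Section 2.2. Let $H/E$ be the class field of $(\rho_0,\rho)$. Then $H/\mathbb Q$ is Galois. It is nonabelian, since $\operatorname{Gal}(H/E)\cong\mathbb F_p[T]/(T^2)$ as a $G$-module. The class field of $\rho_0$ lies in $E(\zeta_{p^2})$. Now take
$$K=E(\zeta_Q),\qquad L_1=K(\zeta_{pQ}),\qquad L_2=K(\ell^{1/p}),\qquad L_3=KH.$$
A suitable good prime $\ell'$ satisfies the hypotheses of Proposition B(ii). This contradicts the choice of $\ell$.

It remains to check (14) in both applications. Each $L_i$ has degree $p$ over $K$; for $L_2$ and $L_3$ this uses that $K$ is abelian over $\mathbb Q$. The complement of at most three hyperplanes in an $\mathbb F_p$-vector space has density at least $(1-1/p)(1-2/p)\ge2/9$. So $\delta\ge2/(9Q^2)$.

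By (9) and (12), $Q^2\le p^{3(\alpha-1)}\le\log^3m$, and we may take $D=2\log m$. Thus (14) follows from $\sqrt m\ge90\log^4m$, which holds for $m\ge5^{25}$. This proves Theorem 1(b). ∎

## 6. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Let $n=p^\alpha\prod_{\ell\le X,\,\ell\ne p}\ell$ with $X$ large, and suppose that $m=|M_n(f)|=p^j$ with $0<j<p^\alpha$.

The block argument of Section 3 shows that every prime in $(m,X]$ is good. The proof of Lemma 4 works with any prime in $(2m,X]$. Then (11) and Lemma 5 hold with the same proofs, and $R=p^k$.

The fields of Sections 5.2–5.4 now depend only on $p$, $\alpha$, $k$ and the prime $\ell$ already chosen. Their construction needs no lower bound on $m$, and in each case $\delta>0$. The classical Chebotarev theorem therefore provides suitable primes greater than $p^{p^\alpha}$ for each of the finitely many values of $k$. Taking $X$ larger than all these primes gives a contradiction. ∎

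*Proof of Theorem 3.* Suppose there is no such $\ell$. Define $\alpha_r$ by (9) with $m=p^3$, and put $n=\prod_{r\le m}r^{\alpha_r}=pn'$. Then $\kappa(n)>p^3$, $p\nmid n'$ and $q^2\nmid n'$. We construct a determinant $\pm p^3$.

Write $\mathbb Z[C_n]=\mathbb Z[x,y]/(x^p-1,\,y^{n'}-1)$. Let $e_x,e_y\in\mathbb Q[C_n]$ be the averages of the powers of $x$ and of $y$. Put $P=\Phi_p(x)+2-x-x^{-1}$.

Modulo $n'$, the element $P$ is a unit of $(\mathbb Z\times\mathbb Z[\zeta_p+\zeta_p^{-1}])/n'$. The order of this unit group is a product of numbers $r-1$ and $r^q-1$ with $r\mid n'$ prime, and of primes $r$ with $r^2\mid n'$. So $P^h\equiv1\pmod{n'}$ for some $h\ge1$ prime to $q$. Put
$$g_1=1+e_y(P^h-1),\qquad g_2=\Phi_p(y),\qquad g_3=1+e_x\Big(\frac{\Phi_p(y)^p}{\Phi_p(y^p)}-1\Big).$$
Each $g_i$ is a unit of $\mathbb Z[1/p][C_n]$. Each is also a unit of $(1-e_y)\mathbb Z_p[C_n]$, where $\Phi_p(y)^p/\Phi_p(y^p)\equiv1\pmod p$.

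The remaining factor is $e_y\mathbb Z_p[C_n]=\mathbb Z_p[C_p]$. There the normalized valuations of $g_1,g_2,g_3$ at $x=1$ and $x=\zeta_p$ are $(h,2h)$, $(1,2q)$ and $(2q,0)$.

Choose integers $a,b$ with $ha+q^2b=1$. Then $g=g_1^a\,g_2^{qb}\,g_3^{b(q-1)/2}$ has valuations $(1,2)$. Both are positive, so $g$ is integral in this factor too. Thus $g\in\mathbb Z[C_n]$, and its determinant is $\pm p^3$. So $\lambda(n)<\kappa(n)$. ∎
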